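\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcounter{statements}
\newtheorem{theorem}[statements]{Theorem}
\newtheorem{proposition}[statements]{Proposition}
\newtheorem{lemma}[statements]{Lemma}
\newtheorem{corollary}[statements]{Corollary}
\newtheorem{fact}[statements]{Fact}
\newtheorem{problem}[statements]{Problem}
\newtheorem{question}[statements]{Question}
\theoremstyle{definition}
\newtheorem{definition}[statements]{Definition}
\newtheorem{example}[statements]{Example}
\theoremstyle{remark}
\newtheorem{remark}[statements]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Quantum periods satisfy no $q$-difference equations]
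{Quantum periods of genus one mirror curves satisfy no $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generating series of constant terms of powers of a Laurent polynomial in two
$q$-commuting variables, where the Newton polygon is reflexive and $q$ is not a root of unity.
We prove that such series are algebraically independent over the field of rational functions unless
a nontrivial linear combination of them is constant. We deduce that they satisfy no algebraic
$q$-difference equation, linear or not, and that the same holds for the associated quantum
$A$-periods. The polynomial $x+x^{-1}+y+y^{-1}$ gives a negative answer to a question of Chervov,
Gaiur, Galkin, Levkovich-Maslyuk, Rubtsov, and Shakirov. The proof recovers the coefficients of the
series from the supersingular fibers of a pencil of elliptic curves in positive characteristic.
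\end{abstract}

\maketitle

\section{Introduction}

Mirror Symmetry attaches to a toric del Pezzo surface a Laurent polynomial $f$ in two variables with
reflexive Newton polygon. The level curves of $f$ compactify to a pencil of elliptic curves. The
generating series of the constant terms of the powers of $f$ is a period of this pencil, so it
satisfies a Picard--Fuchs equation. Thus all these constant terms are governed by one recurrence.

The picture can be quantized by imposing the relation $yx=qxy$ on the variables. The level curves
turn into difference operators, and their periods turn into \emph{quantum periods},
see~\cite{ACDKV12} and~\cite{HKRS15}. Gr\"afnitz, Ruddat, Zaslow, and Zhou
(\cite{GRZZ25}, Theorem~2.24) identified the quantum $A$-period of a quantized Laurent polynomial
$W$ with the constant term of $\log(1-tW)$. So this period carries the same information as the series
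$$
\Phi_W(t)=\sum_{n\geq 0}\ct(W^n)\,t^n,
$$
where $\ct$ is the constant term. The basic case is $W=x+x^{-1}+y+y^{-1}$, which corresponds to
$\PP^1\times\PP^1$. Here $\ct(W^n)$ counts closed walks on the square lattice by their algebraic
area. For $|q|=1$ it is the $n$-th moment of the density of states of the Harper--Hofstadter operator.

What becomes of the Picard--Fuchs equation after quantization? The natural candidate is a linear
$q$-difference equation. Chervov, Gaiur, Galkin, Levkovich-Maslyuk, Rubtsov, and
Shakirov~\cite{CGGLRS26} searched for one in the basic case, with $q$ an indeterminate and in the
variable $t^2$. They found no equation of order at most $8$ with coefficients of degree at most $18$,
and left the existence of an equation beyond these bounds as an open problem.

We show that no equation exists. Theorem~\ref{theorem:difference} excludes all algebraic difference
equations, for all $16$ reflexive polygons, for arbitrary coefficients of $W$, and for every
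individual value of $q$ that is not a root of unity. It follows from
Theorem~\ref{theorem:independence}, according to which series $\Phi_{W_1},\ldots,\Phi_{W_m}$ of this
kind are algebraically dependent only if a nontrivial linear combination of them is constant.
Polygons with more than one interior lattice point are not covered, see Problem~\ref{problem:genus}.

We use two known ideas. The first one is that at a root of unity the characteristic polynomial of
$W$ is again an equation of a genus one curve. It goes back to Chambers~\cite{Ch65}, and it was
applied to quantum periods in~\cite{HKT16} and~\cite{HSX17}. The second one is to prove algebraic
independence of power series by reducing them modulo primes, where Lucas-type congruences make them
radicals of rational functions. This method was developed in~\cite{WS89},~\cite{AB13},
and~\cite{ABD19}, and for $q$-series in~\cite{ABDJ17}.

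In our situation both the order of $q$ modulo a prime and the resulting pencil change with the
prime. The step that lets us return to characteristic zero is Proposition~\ref{proposition:divisor}.
It says that the initial coefficients of $\Phi_W$ are, up to a common factor, power sums over the
supersingular fibers of the pencil.

In Section~\ref{section:periods} we give the definitions. In Section~\ref{section:reduction} we study
reductions modulo primes. In Sections~\ref{section:independence} and~\ref{section:difference} we
prove the two theorems. Section~\ref{section:problems} contains examples and open problems.

\section{Quantum periods}
\label{section:periods}

Throughout the paper $K$ is an algebraically closed field of characteristic zero. For instance, it
can be $\CC$, or the algebraic closure of $\CC(q)$ if $q$ is to be an indeterminate. We put
$\theta=t\frac{d}{dt}$.

\subsection{Laurent polynomials in $q$-commuting variables}

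Let $k$ be any field and let $q\in k^*$. The \emph{quantum torus} $A_q(k)$ is the $k$-algebra
generated by $x^{\pm1}$ and $y^{\pm1}$ with the relation $yx=qxy$. Its elements have a unique expansion
$$
W=\sum_{(a,b)\in\ZZ^2} w_{ab}\,x^ay^b .
$$
We put $\ct(W)=w_{00}$. The \emph{Newton polygon} of $W$ is the convex hull of the points $(a,b)$
with $w_{ab}\neq0$. A lattice polygon is \emph{reflexive} if the origin is its only interior lattice
point. In dimension two this is equivalent to integrality of the dual polygon.

\begin{definition}
The \emph{constant terms series} of $W\in A_q(k)$ is
$$
\Phi_W(t)=\sum_{n\geq0}c_n(W)\,t^n\in k[[t]],\qquad c_n(W)=\ct(W^n).
$$
If $k=K$, the \emph{quantum $A$-period} of $W$ is
$$
a_W(t)=\ct\log(1-tW)=-\sum_{n\geq1}c_n(W)\frac{t^n}{n}.
$$
\end{definition}

We have $\Phi_W=1-\theta a_W$ and $\Phi_{sW}(t)=\Phi_W(st)$ for any scalar $s$. Each $c_n(W)$ is a
polynomial with integer coefficients in $q^{\pm1}$ and the $w_{ab}$. Hence forming $\Phi_W$ commutes
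with specializing these parameters.

\begin{definition}
An element $W\in A_q(K)$ is called \emph{admissible} if its Newton polygon is reflexive and $q$ is
not a root of unity.
\end{definition}

\subsection{Difference equations}

\begin{definition}
Let $s\in K^*$. A series $g\in K[[t]]$ \emph{satisfies an algebraic $s$-difference equation} if
$$
Q\big(t,g(t),g(st),\ldots,g(s^rt)\big)=0
$$
for some $r\geq 0$ and some nonzero polynomial $Q$ over $K$.
\end{definition}

A sequence $(c_n)$ is called \emph{$q$-holonomic} if it satisfies a nontrivial recurrence
$\sum_{i=0}^r b_i(q^n)c_{n+i}=0$ with polynomials $b_i$ over $K$. The generating series of such a
sequence satisfies a linear, possibly inhomogeneous, $q$-difference equation.

\section{Reduction to positive characteristic}
\label{section:reduction}

In a finite field $q$ becomes a root of unity. We first express $\Phi_W$ at a root of unity through a
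commutative Laurent polynomial. Then we compactify the pencil of this polynomial and study its
supersingular fibers.

\subsection{Roots of unity}

The following is a form of the Chambers relation, cf.~\cite{Ch65} and~\cite{HKT16}. We need it for
all reflexive polygons and over any field, so we give a proof.

\begin{proposition}
\label{proposition:Chambers}
Let $\zeta\in k^*$ have finite order $N$, and let $W\in A_\zeta(k)$ have reflexive Newton polygon
$\Delta$. Then there are a polynomial $P\in k[t]$ with $P(0)=1$ and $\deg P<N$, and a commutative
Laurent polynomial $f\in k[X^{\pm1},Y^{\pm1}]$ with Newton polygon $\Delta$, such that
\begin{equation}
\label{equation:Chambers}
\Phi_W(t)=\left(1-\frac{\theta P}{NP}\right)\cdot\Phi_f\left(\frac{t^N}{P(t)}\right).
\end{equation}
\end{proposition}

\begin{proof}
The number $N$ is invertible in $k$, since it is the order of an element of $k^*$. The subring
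$B=k[x^{\pm N},y^{\pm1}]$ is commutative, and $A_\zeta(k)$ is a free right $B$-module with basis
$1,x,\ldots,x^{N-1}$. Left multiplication gives a homomorphism
$\rho\colon A_\zeta(k)\to\mathrm{Mat}_N(B)$. The only nonzero entry in column $i$ of $\rho(x^ay^b)$
is in the row $i'\equiv a+i \pmod N$, and it equals
\begin{equation}
\label{equation:entry}
\zeta^{bi}\,x^{a+i-i'}y^b .
\end{equation}
It follows that $\ct\tr\rho(U)=N\ct(U)$ for all $U\in A_\zeta(k)$.

Put $D(t)=\det(1-t\rho(W))\in B[t]$. Up to sign, the coefficient of $t^n$ in $D$ is the sum of the
principal minors of size $n$ of $\rho(W)$. In each term of such a minor the differences $i-i'$
from~\eqref{equation:entry} add up to zero. So the exponents of this coefficient lie in $n\Delta$.

The automorphism $y\mapsto\zeta y$ of $B$ fixes $\rho(x)$ and sends $\rho(y)$ to
$\zeta\rho(y)=\rho(x)^{-1}\rho(y)\rho(x)$. Thus it conjugates $\rho(W)$ and fixes $D$. Therefore the
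coefficients of $D$ are Laurent polynomials in $X=x^N$ and $Y=y^N$.

For $n<N$ the polygon $\frac nN\Delta$ lies in the interior of $\Delta$, so
$n\Delta\cap N\ZZ^2=\{0\}$. Hence
$$
D(t)=P(t)-t^Nf(X,Y),
$$
where $P\in k[t]$, $P(0)=1$, $\deg P<N$, and $f=(-1)^{N+1}\det\rho(W)$ is supported in $\Delta$. If
$(a,b)$ is a vertex of $\Delta$, then $N(a,b)$ is a sum of $N$ points of $\Delta$ in only one way. So
the term of $f$ at this vertex is $\pm\det\rho(w_{ab}x^ay^b)$, which is nonzero because
$w_{ab}x^ay^b$ is invertible. Thus the Newton polygon of $f$ is $\Delta$.

Put $z=t^N/P(t)$. Then $D=P\cdot(1-zf)$ and $\theta z/z=N-\theta P/P$. We obtain
$$
\sum_{n\geq0}\tr\rho(W^n)\,t^n=N-\frac{\theta D}{D}
=\left(N-\frac{\theta P}{P}\right)\frac{1}{1-zf}.
$$
It remains to take constant terms and divide by $N$.
\end{proof}

\subsection{Hasse invariants}

Let $p\geq5$ be a prime, and let $C$ be an elliptic curve over a field $L$ of characteristic $p$. The
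Frobenius map sends a generator of $H^1(C,\cO_C)$ to a multiple of itself. The multiplier is the
\emph{Hasse invariant} of $C$. It is defined up to a factor from $(L^*)^{p-1}$. We use the following
classical result.

\begin{fact}[Deuring, Igusa; see~\cite{Ig58} and~\cite{KM85}, 12.4]
\label{fact:Igusa}
There is a polynomial $S_p\in\FF_p[u]$ of degree $p-1$, all of whose roots have multiplicity at most
$12$, such that the Hasse invariant $h$ of any elliptic curve $C$ over $L$ satisfies
$$
h^{12}\in S_p(j(C))\cdot(L^*)^{p-1}.
$$
\end{fact}

Indeed, the Hasse invariant is a modular form of weight $p-1$ which has simple zeros and does not
vanish at the cusp. The polynomial $S_p(j)$ is its $12$-th power divided by the $(p-1)$-th power of
the discriminant.

The first part of the next proposition is the Lucas congruence for constant terms (see~\cite{SvS15}).
The relation between constant terms and Hasse invariants used in the second part is also well known,
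cf.~\cite{SB85}.

\begin{proposition}
\label{proposition:Hasse}
Let $p\geq5$, and let $f\in\FF_p[X^{\pm1},Y^{\pm1}]$ have reflexive Newton polygon $\Delta$. Put
$H(z)=\ct\big((1-zf)^{p-1}\big)\in\FF_p[z]$ and $L=\overline{\FF}_p(z)$.
\begin{enumerate}
\item One has $\Phi_f(z)^{p-1}=1/H(z)$.
\item There is a function $j\in L$ of degree $d$, $1\leq d\leq12$, with a pole at $z=0$, such that
$H^{12}\in S_p(j)\cdot(L^*)^{p-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have
$$
\frac1{1-zf}=\frac{(1-zf)^{p-1}}{1-z^pf(X^p,Y^p)} .
$$
The exponents of the numerator lie in $(p-1)\Delta$, and $(p-1)\Delta\cap p\ZZ^2=\{0\}$. Taking
constant terms we get $\Phi_f(z)=H(z)\Phi_f(z^p)=H(z)\Phi_f(z)^p$. This proves the first part.

Let $T$ be the minimal resolution of the toric surface over $\overline{\FF}_p$ with polygon $\Delta$.
Since $\Delta$ is reflexive, $H^0(T,-K_T)$ is the space of Laurent polynomials supported in $\Delta$,
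and $K_T^2>0$. The section $1$ defines the toric boundary $\Gamma$, which is a cycle of smooth
rational curves. The section $f$ does not vanish at the nodes of $\Gamma$, because its coefficients at
the vertices of $\Delta$ are nonzero. So the pencil $\{1-zf=0\}$ has finitely many base points, and
they are smooth points of $\Gamma$.

Blow up a base point. We get an anticanonical pencil on the new surface. It contains the strict
transform of $\Gamma$, which is isomorphic to $\Gamma$, and its base points are again smooth points of
this curve. After $K_T^2$ steps we get a morphism $z\colon\widetilde T\to\PP^1$ whose fibers are
anticanonical curves. Its fiber over $0$ is isomorphic to $\Gamma$, and the last exceptional curve is
a section. There are no quasi-elliptic fibrations for $p\geq5$, so $\widetilde T$ is a relatively
minimal rational elliptic surface with a multiplicative fiber over $0$. Hence its $j$-invariant
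$j\in L$ has a pole at $0$ and has degree at most $12$ (see~\cite{SS10}).

It remains to show that $H$ is the Hasse invariant of the generic fiber. This fiber is isomorphic to
the generic member $C\subset T_L$ of the pencil. The rational function $g=1-zf$ on $T_L$ has divisor
$C-\Gamma$, so $\cO(-C)=g\cdot\cO(-\Gamma)$. As $H^1(T,\cO_T)=H^2(T,\cO_T)=0$, we get
$$
H^1(C,\cO_C)\cong H^2(T_L,\cO(-C))\cong H^2(T_L,\cO(-\Gamma)),
$$
and Frobenius acts on the last space by $\eta\mapsto g^{p-1}\eta^p$. Take a generator $\eta$ defined
over $\overline{\FF}_p$. It has weight zero with respect to the torus. A monomial $X^aY^b$ of
$g^{p-1}$ sends $\eta^p\in H^2(T,\cO(-p\Gamma))$ to a class of weight $(a,b)$, which is zero unless
$(a,b)=(0,0)$. Thus $g^{p-1}\eta^p=\kappa H\eta$ with $\kappa\in\overline{\FF}_p$. The curve $C$ is
ordinary because $j$ is not constant. So $\kappa\neq0$, and hence $\kappa\in(L^*)^{p-1}$. Now apply
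Fact~\ref{fact:Igusa}.
\end{proof}

\subsection{The supersingular divisor}

For a divisor $Z=\sum m_\tau[\tau]$ on $\PP^1\setminus\{0\}$ over $\overline{\FF}_p$ and for
$n\geq1$ put
$$
\pi_n(Z)=\sum m_\tau\tau^{-n}\in\overline{\FF}_p,
$$
where $\infty^{-n}=0$. This expression is additive in $Z$.

\begin{proposition}
\label{proposition:divisor}
Let $p\geq5$, let $\zeta\in\FF_p^*$ have order $N$, and let $W\in A_\zeta(\FF_p)$ have reflexive
Newton polygon. Then $\Phi_W^{p-1}\in\FF_p(t)$. Moreover, there are a nonzero effective divisor $Z$ on
$\PP^1\setminus\{0\}$ and an integer $d$, $1\leq d\leq12$, such that
\begin{enumerate}
\item $12\Div\big(\Phi_W^{p-1}\big)\equiv-Z\pmod{p-1}$;
\item all multiplicities of $Z$ are at most $144N$;
\item $\pi_n(Z)=-dN\,c_n(W)$ for $1\leq n<N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $P$ and $f$ from Proposition~\ref{proposition:Chambers}, and take $H$, $j$, and $d$ from
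Proposition~\ref{proposition:Hasse}. Put $z(t)=t^N/P(t)$ and $R=1-\theta P/(NP)$. Then
$$
\Phi_W^{p-1}=\frac{R^{p-1}}{H(z(t))}\in\FF_p(t).
$$
The function $z(t)$ has degree $N$ and vanishes at $0$. So $J(t)=j(z(t))$ has degree $dN$ and a pole
at $0$. Let $Z$ be the divisor of zeros of $S_p(J(t))$. It is nonzero, it does not contain $0$, and
its multiplicities are at most $12\deg J\leq144N$. The divisor of poles of $S_p(J(t))$ is divisible by
$p-1$, since $\deg S_p=p-1$. Together with Proposition~\ref{proposition:Hasse}(2) this gives the first
two properties.

The divisor $Z$ is the pullback under $z(t)$ of the divisor of zeros of $S_p(j(z))$. The latter has
degree $(p-1)d$ and does not contain $z=0$. So $Z$ is a sum of $(p-1)d$ fibers $Z_\lambda$ of $z(t)$
over points $1/\lambda$, where $\lambda\in\overline{\FF}_p$. Write
$$
P(t)-\lambda t^N=\prod_{i=1}^N(1-\gamma_it),
$$
where some $\gamma_i$ may be zero. Then $Z_\lambda=\sum[1/\gamma_i]$, and
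$$
\sum_{n\geq1}\pi_n(Z_\lambda)\,t^n=-\frac{\theta(P-\lambda t^N)}{P-\lambda t^N}
\equiv-\frac{\theta P}{P}\equiv N(\Phi_W-1)\pmod{t^N}.
$$
The last congruence follows from~\eqref{equation:Chambers}. Thus for $1\leq n<N$ we have
$\pi_n(Z_\lambda)=Nc_n(W)$, independently of $\lambda$. Summing over the $(p-1)d$ fibers we get the
third property.
\end{proof}

\begin{corollary}
\label{corollary:relation}
For $i=1,\ldots,m$ let $\zeta_i$, $N_i$, $W_i$, and $Z_i$ be as in
Proposition~\ref{proposition:divisor}, with the same prime $p$. Let $\varepsilon\in\ZZ^m$ satisfy
$144\sum|\varepsilon_i|N_i<p-1$. If $\prod\Phi_{W_i}^{\varepsilon_i}\in\FF_p(t)$, then
$\sum\varepsilon_iZ_i=0$.
\end{corollary}

\begin{proof}
The function $\prod\big(\Phi_{W_i}^{p-1}\big)^{\varepsilon_i}$ is the $(p-1)$-th power of a rational
function. So all multiplicities of $\sum\varepsilon_iZ_i$ are divisible by $p-1$. Their absolute
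values are less than $p-1$, so they vanish.
\end{proof}

\subsection{Choice of a prime}

To apply Corollary~\ref{corollary:relation} we need reductions in which the order of $q$ is small
compared to $p$.

\begin{lemma}
\label{lemma:prime}
Let $O\subset K$ be a finitely generated ring, let $q_1,\ldots,q_m\in O^*$, and let $\ell$ be a
positive integer. Then there are a prime $p\geq5$ and a homomorphism $O\to\FF_p$ such that the image
of each $q_i$ has order at most $(p-1)/\ell$.
\end{lemma}

\begin{proof}
Enlarge $O$ by adjoining $1/(6\ell)$, a primitive $\ell$-th root of unity, and an $\ell$-th root of
each $q_i$. By the Nullstellensatz there is a homomorphism from $O$ to a number field. Its image is
integral outside finitely many primes. A number field has infinitely many primes of degree one, so we
get a homomorphism $O\to\FF_p$. Here $p\nmid6\ell$, and the $\ell$-th cyclotomic polynomial has a root
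in $\FF_p$. Hence $\ell$ divides $p-1$. The image of $q_i$ is an $\ell$-th power, so its order divides
$(p-1)/\ell$.
\end{proof}

Any finite set of nonzero elements of $K$ can be kept nonzero in the reduction: it suffices to put
these elements and their inverses into $O$.

\section{Algebraic independence}
\label{section:independence}

\begin{lemma}
\label{lemma:nonpolynomial}
If $W$ is admissible, then $c_n(W)\neq0$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $O$ be generated by $q$, the nonzero coefficients of $W$, and the inverses of these elements.
Apply Lemma~\ref{lemma:prime} with $\ell=145$. The reduction of $W$ has the same Newton polygon. If
$\Phi_W$ is a polynomial, then so is its reduction. Corollary~\ref{corollary:relation} with $m=1$ and
$\varepsilon_1=1$ then gives $Z=0$, which contradicts Proposition~\ref{proposition:divisor}.
\end{proof}

\begin{theorem}
\label{theorem:independence}
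Let $W_i\in A_{q_i}(K)$, $i=1,\ldots,m$, be admissible. The series $\Phi_{W_1},\ldots,\Phi_{W_m}$ are
algebraically independent over $K(t)$ if and only if the series $\Phi_{W_1}-1,\ldots,\Phi_{W_m}-1$ are
linearly independent over $K$. If $q_1=\ldots=q_m$, then linear independence over $\QQ$ is sufficient.
\end{theorem}

\begin{proof}
Algebraic independence clearly implies linear independence. For the converse, suppose that
\begin{equation}
\label{equation:relation}
\sum_{e\in E}r_e(t)\,\Phi_{W_1}^{e_1}\cdots\Phi_{W_m}^{e_m}=0,
\end{equation}
where $E\subset\ZZ_{\geq0}^m$ is finite and nonempty, and all $r_e\in K[t]$ are nonzero. Let $E'$ be
the set of differences of distinct elements of $E$. Fix an integer $\ell$ such that
$\ell>144\sum|\varepsilon_i|$ for all $\varepsilon\in E'$.

We record the assumed linear independence by a nonzero element $u\in K$.

\emph{Case 1: the series $\Phi_{W_i}-1$ are linearly independent over $K$.} Choose positive indices
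$n_1,\ldots,n_m$ such that $u=\det\big(c_{n_j}(W_i)\big)$ is nonzero.

\emph{Case 2: all $q_i$ are equal, and the series $\Phi_{W_i}-1$ are linearly independent over $\QQ$.}
For each $\varepsilon\in E'$ and each $(d_1,\ldots,d_m)\in\{1,\ldots,12\}^m$ choose a positive index
$n$ with $\sum_i\varepsilon_id_ic_n(W_i)\neq0$. Let $u$ be the product of these finitely many sums.

In both cases let $n_0$ be the largest chosen index. Let $O$ be the ring generated by the following
nonzero elements and their inverses: $u$, all $q_i$, the nonzero coefficients of all $W_i$ and $r_e$,
and all $q_i^n-1$ with $1\leq n\leq n_0$. Take a homomorphism $O\to\FF_p$ given by
Lemma~\ref{lemma:prime}, and keep the same notation for the reductions. The Newton polygons of the
$W_i$ do not change, and~\eqref{equation:relation} holds in $\FF_p[[t]]$ with all $r_e\neq0$. The
order $N_i$ of $q_i$ in $\FF_p^*$ satisfies
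$$
n_0<N_i\leq\frac{p-1}{\ell}.
$$

By Proposition~\ref{proposition:divisor} we have $\Phi_{W_i}^{p-1}\in\FF_p(t)$. The field $\FF_p(t)$
contains all $(p-1)$-th roots of unity. So the series $\Phi_{W_i}$ generate a Galois extension of
$\FF_p(t)$, and its Galois group acts on every monomial in them by a character. Eigenvectors with
distinct characters are linearly independent. Hence two of the monomials in~\eqref{equation:relation}
have the same character. This means that
$$
\prod_i\Phi_{W_i}^{\varepsilon_i}\in\FF_p(t)
$$
for some $\varepsilon\in E'$. By the choice of $\ell$ we have $144\sum|\varepsilon_i|N_i<p-1$, so
Corollary~\ref{corollary:relation} gives $\sum\vareps_iZ_i=0$. Applying $\pi_n$ and
Proposition~\ref{proposition:divisor}(3) we obtain in $\FF_p$
\begin{equation}
\label{equation:linear}
\sum_{i=1}^m\varepsilon_id_iN_i\,c_n(W_i)=0,\qquad 1\leq n\leq n_0,
\end{equation}
where $1\leq d_i\leq12$.

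The integers $\varepsilon_id_iN_i$ are not all zero, and their absolute values are less than $p$. So
in Case~1 equations~\eqref{equation:linear} force the determinant $u$ to vanish in $\FF_p$. In Case~2
all $N_i$ are equal and prime to $p$, so~\eqref{equation:linear} forces one of the factors of $u$ to
vanish in $\FF_p$. Both conclusions contradict the invertibility of $u$ in $O$.
\end{proof}

\section{Absence of difference equations}
\label{section:difference}

\begin{theorem}
\label{theorem:difference}
Let $W\in A_q(K)$ have reflexive Newton polygon, and let $s\in K^*$. Assume that neither $q$ nor $s$
is a root of unity. Then none of the series $\Phi_W$, $a_W$, and $\exp(a_W)$ satisfies an algebraic
$s$-difference equation. In particular, the sequence $\ct(W^n)$ is not $q$-holonomic.
\end{theorem}

\begin{proof}
The elements $W,sW,\ldots,s^rW$ of $A_q(K)$ are admissible. For a nonzero polynomial
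$b(v)=\sum_{i=0}^rb_iv^i$ over $K$ we have
$$
\sum_{i=0}^rb_i\big(\Phi_{s^iW}-1\big)=\sum_{n\geq1}b(s^n)\,c_n(W)\,t^n .
$$
The elements $s^n$ are distinct, so only finitely many of them are roots of $b$. By
Lemma~\ref{lemma:nonpolynomial} the right hand side is nonzero. Theorem~\ref{theorem:independence} now
shows that $\Phi_W(t),\Phi_W(st),\ldots,\Phi_W(s^rt)$ are algebraically independent over $K(t)$ for
every $r$.

Let $g$ be $a_W$ or $\exp(a_W)$, and put $g_i=g(s^it)$. Suppose that $g_0,\ldots,g_r$ are
algebraically dependent over $K(t)$, with $r$ minimal. Then $g_r$ is algebraic over
$M=K(t,g_0,\ldots,g_{r-1})$. Substituting $t\mapsto st$ repeatedly we see that all $g_i$ are algebraic
over $M$. Differentiating their minimal polynomials we see that all $\theta g_i$ are algebraic over
$M'=M(\theta g_0,\ldots,\theta g_{r-1})$. The series $\Phi_W(s^it)$ equals $1-\theta g_i$ if $g=a_W$,
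and $1-\theta g_i/g_i$ if $g=\exp(a_W)$. Thus infinitely many algebraically independent series are
algebraic over the finitely generated extension $M'$ of $K$, which is impossible.
\end{proof}

This settles the problem left open in~\cite{CGGLRS26}.

\begin{corollary}
\label{corollary:Hofstadter}
Let $W=x+x^{-1}+y+y^{-1}$, where $q$ is an indeterminate or a nonzero complex number that is not a
root of unity. Then $\Phi_W$ and $a_W$ satisfy no nontrivial linear or algebraic $q$-difference
equation, either in the variable $t$ or in the variable $t^2$.
\end{corollary}

\begin{proof}
The Newton polygon of $W$ is reflexive. A $q$-difference equation in $t^2$ is a
$\sqrt q$-difference equation in $t$. Apply Theorem~\ref{theorem:difference} with $s=q$ and with
$s=\sqrt q$.
\end{proof}

\section{Examples and problems}
\label{section:problems}

\begin{example}
\label{example:square}
For $W=x+x^{-1}+y+y^{-1}$ one has
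\begin{multline*}
\Phi_W=1+4t^2+\big(28+4(q+q^{-1})\big)t^4\\
+\big(232+72(q+q^{-1})+12(q^2+q^{-2})\big)t^6+\ldots
\end{multline*}
If $q$ has order $3$, then in Proposition~\ref{proposition:Chambers} we have $P=1-6t^2$ and
$f=X+X^{-1}+Y+Y^{-1}$. Formula~\eqref{equation:Chambers} reads
$$
\Phi_W=\frac{1-2t^2}{1-6t^2}\sum_{n\geq0}\binom{2n}{n}^2\left(\frac{t^3}{1-6t^2}\right)^{2n}
=1+4t^2+24t^4+148t^6+\ldots,
$$
in agreement with the expansion above.
\end{example}

\begin{example}
The coefficients of $t^2$, $t^4$, and $t^6$ in Example~\ref{example:square} are polynomials in
$q+q^{-1}$ of degrees $0$, $1$, and $2$. Let $q_1$, $q_2$, $q_3$ have distinct values of $q+q^{-1}$,
and let none of them be a root of unity. By the Vandermonde determinant and
Theorem~\ref{theorem:independence}, the three corresponding series are algebraically independent over
$K(t)$.
\end{example}

\begin{example}
Theorem~\ref{theorem:difference} applies to $x+y+x^{-1}y^{-1}$, which corresponds to $\PP^2$. It also
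applies to $\mu(x+x^{-1})+y+y^{-1}$ for every $\mu\neq0$, that is, to the moments of the almost
Mathieu operator at any nonzero coupling and any irrational frequency. The coefficients of $W$ may
depend on $q$, so the ordering convention used in quantization plays no role.
\end{example}

\begin{remark}
Some condition on the Newton polygon is necessary. If the origin is not in its interior, then only
monomials on one line through the origin contribute to $\ct(W^n)$. These monomials commute. So
$\Phi_W$ is the constant terms series of a Laurent polynomial in one variable, and it is algebraic.
\end{remark}

We used the uniqueness of the interior lattice point in Propositions~\ref{proposition:Chambers}
and~\ref{proposition:Hasse}. For larger polygons the Hasse invariant is replaced by a Hasse--Witt
matrix, and our proof does not apply.

\begin{problem}
\label{problem:genus}
Extend Theorem~\ref{theorem:difference} to all polygons containing the origin in their interior.
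\end{problem}

\begin{question}
Let $W$ be admissible. Are the series $(\theta^i\Phi_W)(q^jt)$, $i,j\geq0$, algebraically independent
over $K(t)$?
\end{question}

\end{document}
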